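\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\T}{\mathcal T}
\newcommand{\ptwo}{p_{2\to2}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dist}{\operatorname{dist}}

\title{Relative critical probabilities in Cayley graphs and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Bernoulli bond percolation on a Cayley graph of a finitely generated group $G$. The relative critical probability $p_c(H)$ of an infinite subgroup $H$ is the parameter above which some cluster contains infinitely many elements of $H$. We prove that $p_c(H)=p_c$ if and only if $H$ is co-amenable in $G$. When $G$ is nonamenable, we bound $p_c(H)-p_c$ from below by the spectral gap of the Schreier graph of $H$, and from above by its Cheeger constant, up to factors independent of $H$. The main step is an estimate for the two-point function twisted by the quasi-regular representation. It takes as an input the recently established $\ell^2$-boundedness of the critical two-point function. As a consequence, in an infinite Kazhdan group there is a supercritical parameter at which clusters have finite intersection with any given subgroup of infinite index.
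\end{abstract}

\tableofcontents

\section{Introduction}

Many critical quantities attached to a group are able to detect amenability. The prototype is the spectral radius of a symmetric random walk, as discovered by Kesten \cite{Kes59}. His criterion applies to subgroups as well. Let $G$ be a group generated by a finite symmetric set $S$. A subgroup $H$ is \emph{co-amenable} in $G$ if the coset space $H\backslash G$ carries a $G$-invariant mean. For a normal subgroup, this says that the quotient is amenable. In general it is equivalent to $\rho_H=1$, where $\rho_H$ is the spectral radius of the simple random walk on the Schreier graph of $H$.

Grigorchuk \cite{Gri80} and Cohen \cite{Coh82} found a counterpart for exponential growth rates: a subgroup of a free group is co-amenable exactly when its growth rate $\omega_H$ equals the ambient one $\omega_G$. This was extended to all hyperbolic groups by Coulon, Dal'Bo and Sambusetti \cite{CDS18}. Such a statement cannot hold for every group. For instance a factor of $\mathbf F_2\times\mathbf F_2$ has full growth rate for the standard generators.

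\medskip
Percolation provides another critical quantity. Keep each edge of the Cayley graph of $(G,S)$ independently with probability $p$. Infinite clusters appear at the \emph{critical probability} $p_c$. If $G$ is amenable, there is at most one of them \cite{BK89,GKN92}. Benjamini and Schramm \cite{BS96} conjectured that otherwise there is a whole interval of parameters with infinitely many infinite clusters. Hutchcroft \cite{Hut19,Hut20} proposed the stronger inequality $p_c<\ptwo$, where $\ptwo$ is the threshold up to which the matrix of connection probabilities is bounded on $\ell^2(G)$. He proved it for non-elementary hyperbolic groups. It has now been established for all nonamenable groups in a preprint of OpenAI \cite{OAI26}.

\medskip
To study how clusters meet a subgroup, Hutchcroft and Pan \cite{HP24} introduced the \emph{relative critical probability}
\[
p_c(H)=\inf\{p : \text{almost surely some cluster has infinite intersection with } H\}.
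\]
They showed that sharpness of the phase transition and several other classical theorems survive in this setting. One always has $p_c(H)\geq p_c$, and the definition raises the following problem. \emph{For which subgroups $H$ does the equality $p_c(H)=p_c$ hold?}

We do not know of a place where an answer is formally conjectured. For nonamenable $G$, the information available so far seems to be the following. In a free group with a free basis one has $p_c(H)=e^{-\omega_H}$, so the problem reduces to the Grigorchuk--Cohen theorem. Counting paths gives $p_c(H)\geq 1/(|S|\rho_H)$, which is useful only if $\rho_H$ is small. Finally, if $H$ is an amenable group, then $p_c(H)\geq\ptwo>p_c$. Our first result solves the problem for all groups, generating sets and subgroups.

\begin{theo}\label{thm:criterion}
Let $G$ be a finitely generated group, endowed with any finite symmetric generating set. Let $H$ be an infinite subgroup of $G$. Then $p_c(H)=p_c$ if and only if $H$ is co-amenable in $G$.
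\end{theo}

The subgroup need not be normal nor finitely generated. Unlike the criterion for growth rates, this one requires no form of negative curvature. For example, in a product $G_1\times G_2$ with $G_1$ infinite, $p_c(G_1)=p_c$ if and only if $G_2$ is amenable.

\medskip
Theorem~\ref{thm:criterion} comes from a quantitative statement. Given a non-empty finite set $F\subset H\backslash G$, the \emph{slab} $X_F$ is the subgraph of the Cayley graph induced on the union of the cosets in $F$. We write $p_c(X_F)$ for its critical probability and let
\[
\partial F=\{(y,s)\in F\times S : ys\notin F\}.
\]
All thresholds are set equal to $1$ when the set defining them is empty.

\begin{theo}\label{thm:quantitative}
Let $G$ be a nonamenable group with a finite symmetric generating set $S$. There exist $c,C>0$ with the following property. For every subgroup $H$ of $G$ and every non-empty finite subset $F$ of $H\backslash G$,
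\[
p_c+c\,(1-\rho_H)\ \leq\ p_c(H)\ \leq\ p_c(X_F)\ \leq\ p_c+C\,\frac{|\partial F|}{|F|}.
\]
\end{theo}

In particular, along F\o lner sets of cosets the critical probabilities of the slabs converge to $p_c$. This is an analogue, for nonamenable groups, of the theorem of Grimmett and Marstrand on slabs of $\Z^n$ \cite{GM90}. Combined with Cheeger's inequality, Theorem~\ref{thm:quantitative} gives
\[
c\,(1-\rho_H)\leq p_c(H)-p_c\leq C'\sqrt{1-\rho_H}.
\]
By Grigorchuk's cogrowth formula, the left hand side has the correct order in free groups. We expect this in general, but we have not been able to remove the square root.

\medskip
The two sides of Theorem~\ref{thm:quantitative} are linked by an operator. Twisting the connection probabilities by the quasi-regular representation produces an operator $\T_p$ on $\ell^2(H\backslash G)$, see Section~\ref{sec:schreier}. Let $\ptwo(H)$ be the supremum of the parameters for which it is bounded. The next statement is an exact formula for this threshold. On a free group it recovers the two regimes $\omega_H>\omega_G/2$ and $\omega_H\leq\omega_G/2$ of the cogrowth formula.

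\begin{theo}\label{thm:formula}
Let $G$ be an infinite group with a finite symmetric generating set. For every subgroup $H$ of $G$,
\[
\ptwo(H)=\min\{p_c(H),\ptwo\}.
\]
Moreover, if $p_c(H)<\ptwo$, then $p_c(H)=\inf_F p_c(X_F)$, where $F$ runs over the non-empty finite subsets of $H\backslash G$.
\end{theo}

Since the constants in Theorem~\ref{thm:quantitative} do not depend on $H$, Kazhdan's property (T) forces a gap above $p_c$. This applies for instance to every Cayley graph of $\mathrm{SL}_n(\Z)$ with $n\geq3$.

\begin{coro}\label{cor:T}
Let $G$ be an infinite group with property (T), endowed with a finite symmetric generating set. There exists $\eta>0$ such that every subgroup $H$ with $p_c(H)<p_c+\eta$ has finite index in $G$.
\end{coro}

In a hyperbolic group, the answer can be read off from volume growth.

\begin{coro}\label{cor:hyp}
Let $G$ be a non-elementary hyperbolic group, endowed with a finite symmetric generating set, and let $H$ be a subgroup. Then $p_c(H)=p_c$ if and only if $H$ and $G$ have the same exponential growth rate for the word metric.
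\end{coro}

\medskip
We conclude with an outline of the arguments. For nonamenable $G$ we use the inequality $p_c<\ptwo$ of \cite{OAI26} as a black box, and we do not reprove it. For hyperbolic groups \cite{Hut19} is enough, and Theorem~\ref{thm:formula} uses neither result.

As was done for transfer operators in \cite{Sta13,CDS18}, we compare a positive operator with its twisted version, and extract almost invariant vectors when the two are close. The untwisted quantity is here the expected cluster size $\chi_p$, which has order $(p_c-p)^{-1}$. We prove in Theorem~\ref{thm:key} that
\[
(1-\rho_H)\norm{\T_p}^2\leq C\chi_p.
\]
Thus, near $p_c$, the twisted operator is much smaller than $\chi_p$, and sprinkling shows that it remains bounded beyond $p_c$.

To get this estimate we sample a long open connection and reveal its pivotal edges one after the other. The decomposition along pivotal edges is the one underlying \cite{AN84,HS90}. Given a unit vector $f$, the conditional expectation of the translate of $f$ by the endpoint of the connection is a martingale. Its total variance is at most $1$, and it has about $\chi_p$ steps, so a typical increment is small. On the other hand, at a positive proportion of the steps one can insert any generator, followed by a geodesic corridor, without changing the set of available continuations. Small increments then force a certain vector, of norm comparable to $\norm{\T_pf}/\chi_p$, to be almost invariant. Corridors with geodesic ends also play a role in \cite{OAI26}, where they are penalized in a deformation of the model. Here they only serve as test configurations for the martingale.

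The upper bound in Theorem~\ref{thm:quantitative} relies on a matrix version, inside a slab, of the differential inequality of Aizenman and Newman \cite{AN84}. It is independent of the martingale argument and is proved in Appendix~\ref{sec:slabs}.

\section{Preliminaries}

\subsection{Percolation on a Cayley graph}

\paragraph{Vocabulary.}
Let $G$ be an infinite group and $S$ a finite symmetric generating set not containing $1$. We put $d=|S|$. The Cayley graph $X$ has vertex set $G$ and edges $\{x,xs\}$ with $s\in S$. We write $|g|$ for the word length and $b(r)$ for the cardinality of a ball of radius $r$. Under $\Prob_p$, each edge of the configuration $\omega$ is open with probability $p$, independently. The cluster $K_x$ of $x$ is regarded as a subgraph of $X$, and $\dist_\omega$ is the distance along open paths. We let
\[
\tau_p(x,y)=\tau_p(x^{-1}y)=\Prob_p(x\conn y)\qquad\text{and}\qquad\chi_p=\sum_{g\in G}\tau_p(g).
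\]
If $A$ is a set of vertices, $x$ and $y$ are connected \emph{off $A$} if they are joined by an open path with no vertex in $A$. The probability of this event is denoted by $\tau_p^A(x,y)$. The convolution powers of $\tau_p$ are written $\tau_p^{*j}$, with $\tau_p^{*0}$ the Dirac mass at $1$. We drop the index $p$ when it is fixed.

\paragraph{Correlation inequalities.}
We use the Harris inequality, the van den Berg--Kesten (BK) inequality and Russo's formula, for which we refer to \cite{Grim99}. The BK inequality has the following standard consequences, which also hold inside any subgraph of $X$:
\begin{gather}
\tau(x,y)-\tau^A(x,y)\leq\sum_{a\in A}\tau(x,a)\tau(a,y),\label{eq:removal}\\
\Prob_p(x\conn y,\ x\conn z)\leq\sum_{a}\tau(x,a)\tau(a,y)\tau(a,z).\label{eq:tree}
\end{gather}
A self-avoiding path with $n$ edges can be cut into $j$ consecutive, possibly trivial, pieces in $\binom{n+j-1}{j-1}$ ways. Hence the BK inequality also gives
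\begin{equation}\label{eq:cuts}
\Ex_p\left[\binom{\dist_\omega(1,g)+j-1}{j-1}\one_{\{1\conn g\}}\right]\leq\tau^{*j}(g).
\end{equation}

\paragraph{Subcritical regime.}
On a connected, locally finite, quasi-transitive graph, the cluster size has an exponential tail at every parameter below the critical one \cite{AV08}. In this regime, the expected number of vertices of a cluster lying in a given set is a $C^1$ function of $p$, and its derivative is computed by Russo's formula. Moreover $\chi_p$ tends to infinity as $p$ increases to $p_c$ \cite{AN84}.

\paragraph{The two-point operator.}
Let $T_p$ be the operator on $\ell^2(G)$ with kernel $\tau_p(x,y)$, and let $\ptwo=\sup\{p:\norm{T_p}<\infty\}$.

\begin{theo}[{\cite[Theorem 1.1]{OAI26}}]\label{thm:L2}
If $G$ is nonamenable, then $p_c<\ptwo$.
\end{theo}

\begin{lemm}\label{lem:polygons}
Assume that $N=\norm{T_{p_1}}$ is finite. For every $j\geq1$, the function $\tau_{p_1}^{*j}$ is bounded by $N^j$ and tends to $0$ at infinity. Moreover $\tau_{p_1}(g)\leq2N^3/|g|^2$ for every $g\neq1$.
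\end{lemm}

\begin{proof}
The function $\tau_{p_1}^{*j}$ is the image of a Dirac mass by $T_{p_1}^j$, so its $\ell^2$-norm is at most $N^j$. The last assertion is \eqref{eq:cuts} with $j=3$.
\end{proof}

\subsection{Schreier graphs}\label{sec:schreier}

\paragraph{Spectral gap.}
Let $H$ be a subgroup of $G$ and $Y=H\backslash G$. The \emph{quasi-regular representation} $\lambda$ on the real Hilbert space $\ell^2(Y)$ is given by $[\lambda(g)f](y)=f(yg)$. The number $\rho_H$ is the norm of $d^{-1}\sum_{s\in S}\lambda(s)$. This operator is self-adjoint and has non-negative entries, so
\begin{equation}\label{eq:gap}
2(1-\rho_H)=\inf_{\norm f=1}\ \frac1d\sum_{s\in S}\norm{\lambda(s)f-f}^2.
\end{equation}
The following conditions are equivalent: $H$ is co-amenable in $G$; $\rho_H=1$; the infimum of $|\partial F|/|F|$ over all non-empty finite $F\subset Y$ is zero. See \cite{Eym72} and \cite[Section 10]{Woe00}.

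\paragraph{Twisted two-point operator.}
We define
\[
\T_p=\sum_{g\in G}\tau_p(g)\lambda(g)\qquad\text{and}\qquad\ptwo(H)=\sup\{p:\norm{\T_p}<\infty\}.
\]
The entries and the norm of $\T_p$ belong to $[0,\infty]$, and $\norm{\T_p}\leq\chi_p$.

\begin{lemm}\label{lem:easy}
We have $p_c\leq\ptwo(H)\leq\min\{p_c(H),\ptwo\}$.
\end{lemm}

\begin{proof}
The first inequality holds because $\chi_p$ is finite for $p<p_c$. Assume now that $\T_p$ is bounded. Its entry $\T_p(Hx,H)$ equals $\Ex_p|K_x\cap H|$. Hence almost surely every cluster has finite intersection with $H$, and $p\leq p_c(H)$.

Let $\varphi_1,\varphi_2\in\ell^2(G)$ be non-negative, and put $f_i(y)=(\sum_{x\in y}\varphi_i(x)^2)^{1/2}$. The Cauchy--Schwarz inequality in each coset gives $\sum_x\varphi_1(xg)\varphi_2(x)\leq\langle\lambda(g)f_1,f_2\rangle$. Thus $\norm{T_p}\leq\norm{\T_p}$.
\end{proof}

The next lemma is the sprinkling estimate of \cite[Lemma 2.4]{Hut19}, read in the representation $\lambda$.

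\begin{lemm}\label{lem:sprinkling}
Let $p<p'<1$ and $\varepsilon=(p'-p)/(1-p)$. If $\varepsilon d\norm{\T_p}\leq1/2$, then $\norm{\T_{p'}}\leq2\norm{\T_p}$.
\end{lemm}

\begin{proof}
A configuration of parameter $p'$ is the union of two independent ones, with parameters $p$ and $\varepsilon$. Cut a self-avoiding open path at the edges which are not $p$-open. The BK inequality yields $\tau_{p'}\leq\sum_{j\geq0}\tau_p*(\varepsilon\one_S*\tau_p)^{*j}$. It remains to apply $\lambda$ and sum the geometric series.
\end{proof}

\section{Pivotal edges}\label{sec:pivotal}

In this section we fix $p\in(0,p_c)$, a subgroup $H$, and a non-negative unit vector $f\in\ell^2(Y)$. Let $Q$ be the restriction of the product of $\Prob_p$ with the counting measure on $G$ to the set of pairs $(\omega,z)$ such that $1\conn z$ in $\omega$. Its total mass is $\chi$.

\subsection{States}

\begin{defi}
A \emph{state} is a pair $\sigma=(M,e)$, where $M$ is a finite connected subgraph of $X$ containing $1$, and $e=(u,w)$ is an edge with $u\in M$ and $w\notin M$. We call $w$ the \emph{tip} of $\sigma$. A pair $(\omega,z)$ \emph{visits} $\sigma$ if the following holds.
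\begin{enumerate}
\item The edge $e$ and the edges of $M$ are open. Every other edge with an endpoint in $M$ is closed.
\item The tip $w$ is connected to $z$ off $M$.
\end{enumerate}
We also allow the \emph{initial state}, for which $M$ is empty and the tip is $1$. It is visited by every pair.
\end{defi}

Equivalently, $e$ is open and pivotal for $1\conn z$, and $M$ is the cluster of $1$ once $e$ has been closed. Let $\alpha(\sigma)$ be the probability of the first condition, and put
\[
\chi_\sigma=\sum_{z\in G}\tau^M(w,z)\leq\chi\qquad\text{and}\qquad q(\sigma)=\alpha(\sigma)\chi_\sigma.
\]
The two conditions involve disjoint sets of edges, so $q(\sigma)$ is the $Q$-measure of the pairs visiting $\sigma$. More precisely, let $Q_\sigma$ be the restriction of $Q$ to these pairs, divided by $\alpha(\sigma)$. Under $Q_\sigma$, the edges not meeting $M$ and the vertex $z$ follow the product of percolation and counting measure, restricted to the second condition. Russo's formula reads
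\begin{equation}\label{eq:russo}
p\,\frac{d\chi_p}{dp}=\sum_{\sigma\ \text{non-initial}}q(\sigma).
\end{equation}

The pivotal edges for $1\conn z$ are crossed in the same order by every self-avoiding open path from $1$ to $z$. We list accordingly the states visited by $(\omega,z)$ as $\sigma_0,\sigma_1,\dots,\sigma_n$, where $\sigma_0$ is the initial state. For $i>n$ we let $\sigma_i=(K_1,z)$.

The non-initial states preceding $\sigma=(M,(u,w))$ correspond to the edges of $M$ whose removal separates $1$ from $u$ in $M$. Hence $\sigma$ determines its position in the list, which we call its \emph{rank}, as well as all its \emph{predecessors}. It follows that the random variables $\sigma_i$ generate a filtration.

\subsection{A martingale}

Let $\Phi_i$ be the conditional expectation of $\lambda(z)f$ given $\sigma_i$, for the probability measure $Q/\chi$. This is a martingale in $\ell^2(Y)$, and $\Phi_i=\lambda(z)f$ for $i>n$. If $\sigma=(M,e)$ is a state of rank $i$ and tip $w$, then on the event $\{\sigma_i=\sigma\}$ the value of $\Phi_i$ is
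\[
\Phi(\sigma)=\frac1{\chi_\sigma}\sum_{z\in G}\tau^M(w,z)\lambda(z)f.
\]
We put $\Delta_i=\Phi_i-\Phi_{i-1}$ for $i\geq1$, and $\Delta_i=0$ for $i\leq0$. Given an integer $L\geq1$, the \emph{backward} and \emph{forward energies} of a state $\sigma$ of rank $i$ are
\[
E_L^-(\sigma)=\sum_{j=0}^{L-1}\norm{\Delta_{i-j}}^2\qquad\text{and}\qquad E^+(\sigma)=\frac1{\chi_\sigma}\sum_{j\geq1}\frac1{j^2}\int\norm{\Delta_{i+j}}^2dQ_\sigma.
\]
The first quantity is indeed determined by $\sigma$.

\begin{lemm}\label{lem:energy}
We have $\sum_\sigma q(\sigma)E_L^-(\sigma)\leq L\chi$ and $\sum_\sigma q(\sigma)E^+(\sigma)\leq2\chi$.
\end{lemm}

\begin{proof}
Martingale increments are orthogonal and $\norm{\lambda(z)f}=1$. Therefore $\sum_i\int\norm{\Delta_i}^2dQ\leq\chi$. Each increment is counted at most $L$ times in the first sum. It is counted with total weight at most $\sum j^{-2}\leq2$ in the second one.
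\end{proof}

The forward energy controls the effect of forbidding more vertices to the rest of the connection.

\begin{lemm}\label{lem:forward}
Let $\sigma=(M,e)$ be a state with tip $w$. Let $A$ be a finite set of vertices which contains those of $M$ but not $w$. Then
\[
\norm{\sum_{z\in G}\tau^A(w,z)\bigl(\lambda(z)f-\Phi(\sigma)\bigr)}^2\leq6\chi^2E^+(\sigma)\sum_{a\in A}\tau^{*4}(w^{-1}a).
\]
\end{lemm}

\begin{proof}
Let $i$ be the rank of $\sigma$. We work under $Q_\sigma$. Let $w_j$ be the tip of $\sigma_{i+j}$ if $i+j\leq n$, and $w_j=z$ otherwise. Let $J$ be the least $j\geq1$ such that $w$ is not connected to $w_j$ off $A$, with $J=\infty$ if there is none.

Every self-avoiding open path from $w$ to $w_j$ only uses edges recorded in $\sigma_{i+j}$, so $J$ is a stopping time. Every open path from $w$ to $z$ passes through all the $w_j$, so $J=\infty$ if and only if $w\conn z$ off $A$.

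Denote by $W$ the vector to be estimated. As $\lambda(z)f-\Phi(\sigma)$ has mean zero under $Q_\sigma$, optional stopping gives
\[
W=-\int\one_{\{J<\infty\}}\bigl(\lambda(z)f-\Phi(\sigma)\bigr)dQ_\sigma=-\sum_{j\geq1}\int\one_{\{j\leq J<\infty\}}\Delta_{i+j}\,dQ_\sigma.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\norm W^2\leq\chi_\sigma E^+(\sigma)\sum_{j\geq1}j^2Q_\sigma(j\leq J<\infty)\leq\chi E^+(\sigma)\int J^3\one_{\{J<\infty\}}dQ_\sigma.
\end{equation}

Suppose that $J=j$ is finite. Then $\sigma_{i+j-1}$ is a state, say $(M',e')$, and its tip $w_{j-1}$ is joined to $w$ by a self-avoiding open path off $A$. This path crosses $j-1$ pivotal edges, and all its vertices but the last one lie in $M'$. Extend it by a self-avoiding open path from $w_{j-1}$ to $z$ off $M'$. The result is a self-avoiding open path from $w$ to $z$ off $M$. It must meet $A$, at some vertex $a$, and it does so after more than $j-1$ steps.

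The part from $w$ to $a$ can therefore be cut into four consecutive pieces in at least $\binom{j+2}3\geq j^3/6$ ways. We sum over $a$, over $z$ and over the three cut points. The BK inequality bounds the last integral in \eqref{eq:CS} by $6\chi\sum_{a\in A}\tau^{*4}(w^{-1}a)$.
\end{proof}

\section{Corridors}\label{sec:corridors}

We now assume that $G$ is nonamenable, so that $N=\norm{T_{p_c}}$ is finite and $p_c<1$ by Theorem~\ref{thm:L2}. We keep the notation of Section~\ref{sec:pivotal}, with $p\in[p_c/2,p_c)$. All the constants of this section depend only on $G$ and $S$.

\subsection{The data}

\paragraph{A geodesic.}
Since $G$ is infinite, $X$ contains a bi-infinite geodesic $(\ell_i)_{i\in\Z}$ with $\ell_0=1$. We fix an integer $m\geq8N^3$. By Lemma~\ref{lem:polygons},
\begin{equation}\label{eq:ray}
\sum_{i\geq1}\tau(\ell_m,\ell_{-i})\leq\sum_{r>m}\frac{2N^3}{r^2}\leq\frac14.
\end{equation}
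The same lemma allows us to choose next an integer $k\geq1$ such that
\begin{equation}\label{eq:k}
\delta:=\sup_{|g|\geq k-1}\tau_{p_c}^{*3}(g)\leq\frac1{4(d+1)(m+5)}.
\end{equation}

\paragraph{Corridors.}
Let $\bar S=S\cup\{1\}$. For $s\in\bar S$ we put $t_s=s\ell_{-k}^{-1}$. The \emph{corridor} from a vertex $v$ in the direction $s$ is the sequence of vertices
\[
c_{-1}=v,\qquad c_i=vt_s\ell_{i-k}\quad(0\leq i\leq k).
\]
It steps from $v$ to $c_0=vs$, and then follows a geodesic of length $k$ up to $c_k=vt_s$.

\paragraph{Pointed clusters.}
A \emph{pointed cluster} is a pair $(M,v)$, where $M$ is a finite connected subgraph of $X$ containing $1$ and $v$. The formula $\nu(M,v)=\Prob_p(K_1=M)/\chi$ defines a probability measure on pointed clusters. We attach to $(M,v)$ the set of vertices
\[
A=\{\ell_{-k},\dots,\ell_{-1}\}\cup\bigcup_{s\in\bar S}t_s^{-1}v^{-1}M.
\]
It collects, over all directions, what lies behind the end of the corridor once this end has been translated to $1$.

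\subsection{Good pointed clusters}

\begin{lemm}\label{lem:good}
There exists an integer $D$ such that, with $\nu$-probability at least $1/2$, the pointed cluster $(M,v)$ satisfies the following conditions.
\begin{enumerate}
\item[(G1)] None of the vertices $\ell_0,\dots,\ell_m$ belongs to $A$.
\item[(G2)] $\sum_{a\in A}\tau(\ell_m,a)\leq1/2$.
\item[(G3)] $\sum_{a\in A}\tau^{*4}(a)\leq D$.
\item[(G4)] Every vertex of $M$ at distance at most $k$ from $v$ in $X$ is joined to $v$ by a path of $M$ of length at most $D$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:tree}, for every $g\in G$,
\[
\nu(vg\in M)\leq\frac1\chi\sum_{a,v}\tau(1,a)\tau(a,v)\tau(a,vg)=\tau^{*2}(g).
\]
Consequently, for all $i,j\geq0$ and $s\in\bar S$,
\begin{equation}\label{eq:average}
\int\sum_{x\in M}\tau^{*j}\bigl(\ell_i^{-1}t_s^{-1}v^{-1}x\bigr)\,d\nu\leq\tau^{*(j+2)}(t_s\ell_i).
\end{equation}
Note that $|t_s\ell_i|\geq k-1$ and $\tau^{*2}\leq\tau^{*3}$. Taking $j=0$ and $0\leq i\leq m$ shows that (G1) fails with probability at most $(d+1)(m+1)\delta$. Taking $j=1$ and $i=m$, and using \eqref{eq:ray} and Markov's inequality, shows that (G2) fails with probability at most $4(d+1)\delta$. By \eqref{eq:k}, these two probabilities add up to at most $1/4$.

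Taking $j=4$ and $i=0$, we see that the sum in (G3) has expectation at most $kN^4+(d+1)N^6$.

For (G4), assume that $v$ and $vg$ belong to $K_1$. Join them by a shortest open path, and join $1$ to this path by an open path stopped at its first contact $a$. Any vertex of the first path lies either between $v$ and $a$ or between $a$ and $vg$. Hence the BK inequality gives
\begin{align*}
\sum_v\Ex_p\bigl[\dist_\omega(v,vg)\one_{\{v,vg\in K_1\}}\bigr]
&\leq\sum_{a,v}\tau(1,a)\bigl[\tau^{*2}(v^{-1}a)\tau(a,vg)+\tau(v,a)\tau^{*2}(a^{-1}vg)\bigr]\\
&=2\chi\,\tau^{*3}(g).
\end{align*}
The largest of the lengths involved in (G4) thus has expectation at most $2b(k)N^3$. By Markov's inequality, if $D$ is large enough, then the probability that (G3) or (G4) fails is at most $1/4$.
\end{proof}

A pointed cluster satisfying (G1)--(G4) is called \emph{good}. We associate to it the number and the vector
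\[
\theta=\frac1\chi\sum_{z\in G}\tau^A(1,z)\qquad\text{and}\qquad U=\frac1\chi\sum_{z\in G}\tau^A(1,z)\lambda(z)f.
\]

\begin{lemm}\label{lem:U}
Let $\kappa_0=(p_c/2)^m/2$. If $(M,v)$ is good, then $\kappa_0\leq\theta\leq1$ and $\norm U\geq\kappa_0\norm{\T_pf}/\chi$.
\end{lemm}

\begin{proof}
By (G1) and the Harris inequality, $\tau^A(1,z)\geq p^m\tau^A(\ell_m,z)$. Together with \eqref{eq:removal} this gives
\[
\tau^A(1,z)+p^m\sum_{a\in A}\tau(\ell_m,a)\tau(a,z)\geq p^m\tau(\ell_m,z).
\]
Summing over $z$ and using (G2), we get $\theta\geq p^m/2$. If we first multiply by the non-negative vector $\lambda(z)f$, we get instead the pointwise inequality
\[
\chi U+p^m\sum_{a\in A}\tau(\ell_m,a)\lambda(a)\T_pf\ \geq\ p^m\lambda(\ell_m)\T_pf\ \geq\ 0.
\]
We take norms and use (G2) again.
\end{proof}

\subsection{States at the end of a corridor}

Let $(M,v)$ be good and let $s\in\bar S$. Consider the corridor $(c_i)$ from $v$ in the direction $s$. By (G1), its end $vt_s$ is not in $M$. Let $j\in\{-1,\dots,k-1\}$ be the largest index such that $c_j\in M$. Let $M^s$ be the graph obtained by attaching to $M$ the path $c_j,c_{j+1},\dots,c_{k-1}$. This defines a state
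\[
\sigma^s=\bigl(M^s,(c_{k-1},c_k)\bigr)
\]
with tip $vt_s$. By construction, the set $vt_sA$ contains all the vertices of $M^s$, and it does not contain the tip.

\begin{lemm}\label{lem:weights}
There exists $\kappa>0$ such that $q(\sigma^s)\geq\kappa\chi^2\nu(M,v)$ for every good $(M,v)$ and every $s\in\bar S$. Moreover, for a given $s$, each state is obtained from at most $k+1$ good pointed clusters.
\end{lemm}

\begin{proof}
Compared with the event $\{K_1=M\}$, the event of probability $\alpha(\sigma^s)$ prescribes at most $k+1$ more open edges and at most $dk$ more closed ones. Hence
\[
\alpha(\sigma^s)\geq(p_c/2)^{k+1}(1-p_c)^{dk}\,\chi\,\nu(M,v).
\]
Since $M^s$ is contained in $vt_sA$, we have $\chi_{\sigma^s}\geq\theta\chi\geq\kappa_0\chi$. This proves the first claim. For the second one, the tip of $\sigma^s$ determines $v$, and $M$ is then determined by $\sigma^s$ and $j$.
\end{proof}

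\begin{lemm}\label{lem:ancestor}
Let $L=2D+k+1$ and let $(M,v)$ be good. The states $\sigma^s$, for $s\in\bar S$, have a common predecessor $\sigma^*$ such that the rank of each $\sigma^s$ exceeds that of $\sigma^*$ by at most $L$.
\end{lemm}

\begin{proof}
Let $V$ be the set of vertices of $M$ at distance at most $k$ from $v$ in $X$. It contains $v$ and, for each $s$, the vertex $c_j$ at which the corridor leaves $M$.

Consider the edges of $M$ whose removal separates $1$ from every vertex of $V$. They are ordered by inclusion of the components of $1$ that they cut off. Let $e^*$ be the last one, and let $\sigma^*$ be the state made of $e^*$ and of the corresponding component. If there is no such edge, let $\sigma^*$ be the initial state. As $M^s$ is obtained from $M$ by attaching a path at a point of $V$, the state $\sigma^*$ is a predecessor of $\sigma^s$.

The states between $\sigma^*$ and $\sigma^s$ come from two kinds of edges: at most $k+1$ edges of the corridor, and the edges of $M$ after $e^*$ which separate $1$ from $c_j$. Assume that there is an edge of the second kind, and let $e$ be the first one. By the choice of $e^*$, some $x\in V$ lies on the same side of $e$ as $1$. Then all the edges of the second kind separate $x$ from $c_j$. By (G4) there are at most $2D$ of them.
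\end{proof}

We can now show that $U$ is almost invariant whenever the energies of the states $\sigma^s$ are small. For every state $\sigma$ we let
\[
R(\sigma)=12D\,E^+(\sigma)+2L\,E_L^-(\sigma).
\]

\begin{prop}\label{prop:invariant}
If $(M,v)$ is good, then $(1-\rho_H)\norm U^2\leq\sum_{s\in\bar S}R(\sigma^s)$.
\end{prop}

\begin{proof}
Let $s\in\bar S$. Apply Lemma~\ref{lem:forward} to the state $\sigma^s$ and the set $vt_sA$. By translation invariance and (G3), it gives
\[
\norm{\lambda(vt_s)U-\theta\,\Phi(\sigma^s)}^2\leq6D\,E^+(\sigma^s).
\]
By Lemma~\ref{lem:ancestor}, the difference $\Phi(\sigma^s)-\Phi(\sigma^*)$ is a sum of at most $L$ increments, all of which appear in $E_L^-(\sigma^s)$. Its squared norm is therefore at most $L\,E_L^-(\sigma^s)$. Since $\theta\leq1$, we obtain
\[
\norm{\lambda(vt_s)U-\theta\,\Phi(\sigma^*)}^2\leq R(\sigma^s).
\]
Neither $U$ nor $\theta\,\Phi(\sigma^*)$ depends on $s$. Put $U'=\lambda(\ell_{-k}^{-1})U$, so that $\lambda(vt_s)U=\lambda(v)\lambda(s)U'$. Comparing the directions $s$ and $1$ yields
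\[
\norm{\lambda(s)U'-U'}^2\leq2R(\sigma^s)+2R(\sigma^1).
\]
We average over $s\in S$ and conclude with \eqref{eq:gap}.
\end{proof}

\section{The twisted two-point operator}

\subsection{Estimating the norm}

The preceding sections combine into the following bound.

\begin{theo}\label{thm:key}
Assume that $G$ is nonamenable. There exists $C_1>0$ such that, for every subgroup $H$ of $G$ and every $p\in[p_c/2,p_c)$,
\[
(1-\rho_H)\norm{\T_p}^2\leq C_1\chi_p\qquad\text{and}\qquad\chi_p\leq\frac{C_1}{p_c-p}.
\]
\end{theo}

The second inequality is the well-known consequence of the triangle condition \cite{AN84}. We include it because it follows from the same count.

\begin{proof}
Let $f\in\ell^2(Y)$ be a non-negative unit vector. For every good pointed cluster, Lemma~\ref{lem:U} and Proposition~\ref{prop:invariant} give
\[
(1-\rho_H)\,\kappa_0^2\,\frac{\norm{\T_pf}^2}{\chi^2}\leq\sum_{s\in\bar S}R(\sigma^s).
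\]
We integrate this inequality against $\nu$ over the good pointed clusters, which have measure at least $1/2$. By Lemmas~\ref{lem:weights} and~\ref{lem:energy},
\begin{align*}
(1-\rho_H)\,\kappa_0^2\,\frac{\norm{\T_pf}^2}{2\chi^2}
&\leq\frac{(d+1)(k+1)}{\kappa\chi^2}\sum_\sigma q(\sigma)R(\sigma)\\
&\leq\frac{(d+1)(k+1)(24D+2L^2)}{\kappa\chi}.
\end{align*}
The entries of $\T_p$ are non-negative, so its norm can be tested on non-negative vectors. This proves the first inequality.

Keeping only the states $\sigma^1$ in \eqref{eq:russo}, we get from Lemma~\ref{lem:weights} that
\[
\frac{d\chi_p}{dp}\geq\frac{\kappa\chi_p^2}{2(k+1)}.
\]
Integrating the derivative of $1/\chi_p$ between $p$ and $p_c$ gives the second inequality.
\end{proof}

\begin{coro}\label{cor:lower}
Assume that $G$ is nonamenable. There exists $c>0$ such that $\ptwo(H)\geq p_c+c(1-\rho_H)$ for every subgroup $H$.
\end{coro}

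\begin{proof}
Let $\gamma=1-\rho_H$. In view of Lemma~\ref{lem:easy} we may assume that $\gamma>0$. Choose $c>0$ such that
\[
2c\leq\min\{p_c,1-p_c\}\qquad\text{and}\qquad4dC_1\sqrt c\leq1-p_c.
\]
Let $p=p_c-c\gamma$ and $p'=p_c+c\gamma$. Theorem~\ref{thm:key} gives $\norm{\T_p}\leq C_1/(\gamma\sqrt c)$. Consequently
\[
\frac{p'-p}{1-p}\,d\norm{\T_p}\leq\frac{2dC_1\sqrt c}{1-p_c}\leq\frac12.
\]
By Lemma~\ref{lem:sprinkling}, the operator $\T_{p'}$ is bounded.
\end{proof}

\subsection{Proofs of the theorems}

We use here the results of Appendix~\ref{sec:slabs}, where $t_F(p)$ denotes the norm of the twisted two-point operator of the slab $X_F$.

\begin{proof}[Proof of Theorem~\ref{thm:quantitative}]
The first inequality follows from Corollary~\ref{cor:lower} and Lemma~\ref{lem:easy}. The second one is Lemma~\ref{lem:slab-meets}.

For the third one, let $p_0=p_c/2$ and fix $p_1\in(p_c,\ptwo)$. Let $t_0$ and $c_0$ be given by Proposition~\ref{prop:blowup}. Choose $\eta_0>0$ so small that
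\[
\frac1{2\eta_0}\geq\chi_{p_0},\qquad\frac1{4\eta_0}\geq t_0\qquad\text{and}\qquad p_c+\frac{4\eta_0}{c_0}<p_1.
\]
If $|\partial F|/|F|\geq\eta_0$, the inequality is trivial as soon as $C\geq1/\eta_0$.

Otherwise let $\eta$ be such that $|\partial F|/|F|<\eta\leq\eta_0$. There exists $p\in[p_0,p_c)$ with $\chi_p=1/(2\eta)$. By Lemma~\ref{lem:slab-norm}, $t_F(p)\geq1/(4\eta)\geq t_0$. Proposition~\ref{prop:blowup} then gives
\[
\min\{p_c(X_F),p_1\}\leq p_c+\frac{4\eta}{c_0}<p_1.
\]
Hence $p_c(X_F)\leq p_c+4\eta/c_0$. It remains to let $\eta$ decrease to $|\partial F|/|F|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $G$ is nonamenable, the statement follows from Theorem~\ref{thm:quantitative} and the characterizations of co-amenability recalled in Section~\ref{sec:schreier}.

If $G$ is amenable, every subgroup is co-amenable, and we must show that $p_c(H)\leq p_c$. We may assume that $p_c<1$. Let $p>p_c$. Each element of $H$ lies in an infinite cluster with the same positive probability. By Fatou's lemma, with positive probability infinitely many of them do. The infinite cluster is almost surely unique \cite{BK89,GKN92}, so with positive probability it has infinite intersection with $H$. The existence of a cluster with infinite intersection with $H$ is a tail event, whence $p_c(H)\leq p$.
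\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $p^*=\inf_Fp_c(X_F)$. By Lemmas~\ref{lem:easy} and~\ref{lem:slab-meets},
\[
\ptwo(H)\leq\ptwo\qquad\text{and}\qquad\ptwo(H)\leq p_c(H)\leq p^*.
\]
It is thus enough to prove that $p^*\leq\ptwo(H)$ whenever $\ptwo(H)<\ptwo$.

Choose $p$ and $p_1$ with $\ptwo(H)<p<p_1<\ptwo$. Then $\T_p$ is unbounded, so $t_F(p)$ takes arbitrarily large values by Lemma~\ref{lem:slab-norm}. Proposition~\ref{prop:blowup}, applied with $p_0=p$, gives $\min\{p^*,p_1\}\leq p$. Hence $p^*\leq p$. We let $p$ decrease to $\ptwo(H)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
An infinite group with property (T) is nonamenable. Moreover there is $\varepsilon>0$ such that, in any unitary representation without non-zero invariant vectors, every unit vector is moved by at least $\varepsilon$ by some element of $S$ \cite[Chapter 1]{BHV08}. If $H$ has infinite index, this applies to $\lambda$, and \eqref{eq:gap} gives $1-\rho_H\geq\varepsilon^2/(2d)$. We conclude by Theorem~\ref{thm:quantitative}.
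\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
By Theorem~\ref{thm:quantitative}, $p_c(H)=p_c$ if and only if $H$ is co-amenable in $G$. According to \cite[Theorem 1.1]{CDS18}, a subgroup of a hyperbolic group is co-amenable if and only if its exponential growth rate, for the action on the Cayley graph, equals that of the group.
\end{proof}

\appendix

\section{Percolation in a slab}\label{sec:slabs}

In this appendix $G$ is any infinite finitely generated group, $H$ is a subgroup, and $F$ is a non-empty finite subset of $Y=H\backslash G$.

\subsection{The two-point matrix of a slab}

The group $H$ acts freely on the left on $X_F$, with $|F|$ orbits of vertices. The slab may be disconnected. However it has finitely many connected components up to the action of $H$, and each of them is quasi-transitive. The facts recalled about the subcritical regime therefore apply to $X_F$ for $p<p_c(X_F)$.

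To a non-negative $H$-invariant kernel $B$ on $X_F$ we associate the matrix indexed by $F$
\[
\overline B(y,y')=\sum_{x'\in y'}B(x,x'),\qquad\text{where } x\in y.
\]
The map $B\mapsto\overline B$ preserves products, entrywise inequalities, row sums and symmetry. Let $G^F_p(x,x')$ be the probability that $x$ and $x'$ are connected inside $X_F$. We let $t_F(p)\in[1,\infty]$ be the $\ell^2$ operator norm of $\overline{G^F_p}$.

\begin{lemm}\label{lem:slab-meets}
We have $p_c(H)\leq p_c(X_F)$.
\end{lemm}

\begin{proof}
Let $p_c(X_F)<p<p'<1$. At parameter $p$, the slab almost surely contains an infinite cluster. There exists $r$ such that every vertex of $X_F$ is at distance at most $r$ from $H$. Pick infinitely many vertices of this cluster, pairwise more than $2r$ apart, and join each of them to $H$ by a path of length at most $r$. These paths are disjoint. After sprinkling from $p$ to $p'$, almost surely infinitely many of them are open. Hence $p_c(H)\leq p'$.
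\end{proof}

\begin{lemm}\label{lem:slab-norm}
For every $p$ we have $\sup_Ft_F(p)=\norm{\T_p}$. If $p<p_c$, then
\[
t_F(p)\geq\chi_p-\frac{|\partial F|}{|F|}\chi_p^2.
\]
\end{lemm}

\begin{proof}
As $F$ increases to $Y$, the entries of $\overline{G^F_p}$ increase to those of $\T_p$. This gives the first claim.

Let $1=g_0,g_1,\dots,g_n=g$ be a path in $X$. Each map $y\mapsto yg_i$ is injective on $Y$. Hence at most $n|\partial F|$ cosets $y\in F$ are such that the path $(yg_i)$ leaves $F$. On the event $\{1\conn g\}$, apply this to a shortest open path. By left invariance of $\Prob_p$ we get
\[
\bigl\langle\overline{G^F_p}\one_F,\one_F\bigr\rangle\geq\sum_{g\in G}\Ex_p\Bigl[\bigl(|F|-\dist_\omega(1,g)|\partial F|\bigr)\one_{\{1\conn g\}}\Bigr].
\]
By \eqref{eq:cuts} with $j=2$, the right hand side is at least $|F|\chi_p-|\partial F|\chi_p^2$.
\end{proof}

\subsection{A differential inequality}

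\begin{prop}\label{prop:blowup}
Let $0<p_0<p_1<\ptwo$. There exist $t_0,c_0>0$ with the following property. For every subgroup $H$, every non-empty finite $F\subset H\backslash G$ and every $p\in[p_0,p_1]$ such that $t_F(p)\geq t_0$,
\[
\min\{p_c(X_F),p_1\}\leq p+\frac1{c_0\,t_F(p)}.
\]
\end{prop}

\begin{proof}
Let $N=\norm{T_{p_1}}$. We fix an integer $r\geq4N^4$ and put $t_0=2b(r)$. We may assume that $p<\min\{p_c(X_F),p_1\}$, so that all the matrices below have finite entries. We write $\Gamma=G^F_p$ and $t=t_F(p)$. Let $f$ be a non-negative unit eigenvector of $\overline\Gamma$ for the eigenvalue $t$. All connections in this proof take place inside $X_F$, whose graph distance is denoted by $\dist_F$.

\paragraph{A jump kernel.}
We adapt an averaging argument from \cite[Section 2]{Hut20}. Let
\[
B(v,v')=\frac1r\,\Gamma(v,v')\,\one_{\{1\leq\dist_F(v,v')\leq r\}}.
\]
Assume that $\dist_F(x,x')\geq r$ and $1\leq i\leq r$. Every path from $x$ to $x'$ passes through a vertex at distance exactly $i$ from $x$. We apply the BK inequality at such a vertex and average over $i$. This gives the entrywise inequality
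\[
\Gamma\leq\one_{\{\dist_F<r\}}+B\Gamma.
\]
Testing on $f$, we get $t\leq b(r)+t\langle\overline Bf,f\rangle$. Since $t\geq t_0$, it follows that
\begin{equation}\label{eq:B}
\langle\overline Bf,f\rangle\geq\frac12.
\end{equation}

\paragraph{Two distinct clusters.}
Consider the kernel
\[
Z(x,x')=\sum_{v,v'}B(v,v')\,\Prob_p\bigl(x\conn v,\ v'\conn x',\ x\not\conn x'\bigr).
\]
Condition on the cluster of $x$. The event above then asks that this cluster contain $v$, and that $v'$ be connected to $x'$ off this cluster. By \eqref{eq:removal} and \eqref{eq:tree}, its probability is at least
\[
\Gamma(x,v)\Gamma(v',x')-\sum_{a,a'}\Gamma(x,a)\Gamma(a,v)\Gamma(a,a')\Gamma(v',a')\Gamma(a',x').
\]
In other words,
\[
Z\geq\Gamma B\Gamma-\Gamma E\Gamma,\qquad\text{where}\quad E(a,a')=\Gamma(a,a')\,(\Gamma B\Gamma)(a,a').
\]
The kernel $E$ is symmetric. As $\Gamma\leq\tau_p$ and $B\leq\tau_p/r$, its row sums are at most $\tau_p^{*4}(1)/r\leq N^4/r\leq1/4$. Hence $\overline E$ has norm at most $1/4$. Together with \eqref{eq:B}, this yields
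\begin{equation}\label{eq:Z}
\langle\overline Zf,f\rangle\geq t^2\Bigl(\frac12-\frac14\Bigr)=\frac{t^2}4.
\end{equation}

\paragraph{Creating a pivotal edge.}
For each pair $(v,v')$ with $B(v,v')>0$, fix a path of $X_F$ of length at most $r$ from $v$ to $v'$. On the event appearing in $Z$, open the edges of this path one at a time. At some point $x$ becomes connected to $x'$, and the edge about to be opened is pivotal for $x\conn x'$. Forcing at most $r$ given edges to be open multiplies probabilities by at most $p_0^{-r}$. A given edge belongs to at most $b(r)^2$ of the chosen paths, and $B\leq1$. Therefore
\[
Z(x,x')\leq p_0^{-r}\,b(r)^2\sum_e\Prob_p(e\text{ is pivotal for }x\conn x').
\]
By Russo's formula and \eqref{eq:Z},
\[
\Bigl\langle\frac{d}{dp}\overline{G^F_p}\,f,f\Bigr\rangle\geq c_0t^2,\qquad\text{where}\quad c_0=\frac{p_0^r}{4b(r)^2}.
\]

\paragraph{Integration.}
We have $t_F(p')\geq\langle\overline{G^F_{p'}}f,f\rangle$ for every $p'$, with equality at $p'=p$. Hence the lower right derivative of $t_F$ at $p$ is at least $c_0t_F(p)^2$. The function $t_F$ is non-decreasing, and continuous below $p_c(X_F)$. The same bound therefore holds at every point of the interval $[p,\min\{p_c(X_F),p_1\})$. For every $p'$ in this interval we get
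\[
\frac1{t_F(p)}\geq\frac1{t_F(p)}-\frac1{t_F(p')}\geq c_0(p'-p),
\]
which proves the proposition.
\end{proof}

\end{document}
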